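# A Sagnac interferometer for resolving singular Berry flux with optimal scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The π Berry flux of a Dirac point is singular only if the gap vanishes, and atom interferometry has been used to bound its width. We determine, up to a numerical factor, the smallest width that can be resolved by moving independent atoms through a Dirac cone. For $N$ atoms with a broad momentum spread $\sigma$, forces up to $F$, Dirac velocity $v$ and a long interrogation time $T$, it is of order $\sigma/(T\sqrt{NvF})$. This limit is reached by a Sagnac interferometer in reciprocal space, whose arms circle the Dirac point repeatedly in opposite directions. For a singular flux one output is exactly dark, at any speed and any momentum spread. For a broadened flux the fringe also gives the sign of the curvature. At large $N$, interferometers with a fixed number of straight segments improve at best as $T^{-1/4}$. None of the bounds uses an adiabatic approximation.

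---

A state carried around a conical intersection returns with its sign reversed [1]. In graphene this phase of $\pi$ shifts the quantum Hall plateaus [2]. Weak breaking of inversion symmetry opens a gap and spreads the underlying Berry flux over a finite width $\delta k_\Omega$. Building on earlier Bloch-band interferometry [3], Duca *et al.* [4] detected the flux with an Aharonov-Bohm interferometer and reported $\delta k_\Omega<6\times10^{-4}k_L$, where $k_L$ is the wavenumber of the lattice light. They inferred this bound from a model in which every atom follows one band adiabatically.

Band geometry has since been probed by Wilson lines and tomography [5], by resonant shaking [6] and by transport through the singularity [7], and Stückelberg schemes have been analyzed [8]. Brown *et al.* [7] found that adiabaticity fails within a distance of about $\sqrt{F/v}$ from the Dirac point, and a calculated gap of 33 Hz left no trace in their data. Optimal gap estimation is understood for a single two-level system with unrestricted control fields [9], and recent algorithms estimate Berry phases and Chern numbers of gapped Hamiltonians [10]. These results leave open the resolution attainable with a real cloud, whose atoms have different momenta and respond to the same bounded forces.

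Here, we derive that resolution and construct an interferometer that attains it up to a constant. We borrow the reciprocal, mode-filtered design of optical Sagnac interferometers [11], whose multi-loop atomic versions have been proposed in real space [12]. We also use the known competition between a sublattice offset and a circular drive [13]. Loop reversal is an established way to separate geometric from dynamical phases [14]. The new results are a guaranteed signal at finite speed, a matching limit on all force-driven sequences, and a proof that straight paths and equilibrium tomography fall short of this limit.

With $\hbar=1$, the two bands near the Dirac point are described by

$$
H_m(\mathbf k)=\varepsilon(\mathbf k)+v(k_x\sigma_x+k_y\sigma_y)+m\sigma_z , \tag{1}
$$

where the scalar dispersion $\varepsilon$ is arbitrary and the gap is $2|m|$. The Berry curvatures are $\pm v^2m/[2(v^2k^2+m^2)^{3/2}]$, with half-width $\delta k_\Omega\simeq0.77|m|/v$. We define the resolution $\delta m$ as the smallest $|m|$ that can be distinguished from zero with the two error probabilities summing to at most 5%.

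The atoms are independent and the band structure is held fixed. We take a Gaussian cloud of width $\sigma$ per axis and peak density $\rho=1/(2\pi\sigma^2)$. Two combinations of the parameters govern the problem:

$$
p=\min\Big\{1,\frac{\pi\rho F}{\sqrt2\,v}\Big\},\qquad \tau=\frac{5^{1/4}\pi}{\sqrt{vF}} . \tag{2}
$$

Roughly, $p$ is the fraction of the cloud that fits in the non-adiabatic region, and $\tau$ is the time needed to circle it.

The sequence has three steps. (i) The cloud is prepared in the lower band, centered at a distance $R=F\tau/2\pi$ from the Dirac point, and a $\pi/2$ pulse splits it into two spin states. (ii) An atom with offset $\mathbf q$ from the cloud center is driven along

$$
\mathbf k_\pm(t)=\mathbf q+R(\cos\omega t,\ \pm\sin\omega t),\qquad \omega=2\pi/\tau , \tag{3}
$$

with the sign set by its spin. Lattice acceleration supplies the common force along $x$, and an oscillating magnetic gradient [15] supplies the opposite forces along $y$. (iii) A second $\pi/2$ pulse recombines the arms, and the lower-band atoms in the antisymmetric port are counted. Half of the atoms make $n$ turns and half make $n-1$, with $T=n\tau$.

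For $m=0$ the two arms have identical return amplitudes, so the counted port is empty. This null needs no mirror symmetry or reference loop. It holds at any speed, even with all bands of the lattice included (Sec. SI A).

Our first main result is a lower bound on the probability $P$ of finding an atom in this port. For $n\ge10$ and $|m|T\le1$,

$$
P\ \ge\ \frac{p}{256}\,\sin^2(mT) \tag{4}
$$

(Sec. SI B). The drive polarizes the Floquet states of the two arms toward opposite sublattices. An offset $m$ therefore shifts their quasienergies oppositely, and the signal amplitude grows with every turn. If the force is unrestricted, suitable circles bring $P$ arbitrarily close to $\sin^2(mT)$, the maximum for any null measurement.

Our second main result is that no other sequence scales better. Let $d$ be the distance between an atom's final states for masses $m$ and $0$. For arbitrary spin-dependent forces of magnitude at most $F$, and $|m|T\le1$,

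$$
d\ \le\ |m|\sqrt p\,\Big[T+0.4\,\tau\sqrt{\ln(e/p)}\Big] \tag{5}
$$

(Sec. SI C). Any number of arms and any final measurement are allowed. So are arbitrary spin rotations, provided $\rho$ is read as the peak density reached during the sequence.

Equations (4) and (5) fix the optimal resolution. For $Np\ge1100$ and $T=n\tau\ge10\tau\sqrt{\ln(e/p)}$,

$$
\boxed{\ \frac{0.9}{T\sqrt{Np}}\ \le\ \delta m_{\rm opt}\ \le\ \frac{33}{T\sqrt{Np}}\ } \tag{6}
$$

The radius $\sqrt{F/v}$ thus sets no floor on the measurable width. Enlarging it helps, because it brings more atoms into the region that is sensitive to $m$.

Straight paths cannot reach this scaling. Suppose each arm consists of at most $L$ constant-force segments, as in the geometries of Refs. [4,7,8]. For the cone (1), with $v\sigma T\ge1$ and $|m|T\le1$,

$$
d\ \le\ 8L\,\frac{|m|}{v\sigma}\,(v\sigma T)^{1/4} , \tag{7}
$$

however large the forces are (Sec. SI D). A fast passage exposes each atom only briefly, while a slow one exposes few atoms. The table compares the methods for a broad cloud ($p<1$) and large $N$, omitting numerical factors.

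| Method | Smallest resolvable $\delta k_\Omega$ |
|---|---|
| Ideal tomography of the equilibrium band | $\gtrsim\sigma/\sqrt{N\ln N}$ |
| $L$ straight segments per arm, any force | $\gtrsim\sigma/[L\sqrt N\,(v\sigma T)^{1/4}]$ |
| Any sequence with force at most $F$ | $\gtrsim\sigma/(T\sqrt{NvF})$ |
| Sagnac interferometer | $\lesssim\sigma/(T\sqrt{NvF})$ |

At mid-fringe, the same interferometer gives a signal linear in $m$. This determines the sign of the Berry curvature with the scaling of Eq. (6). The scaling also survives non-adiabatic transport to the starting point and, for weak forces, the curvature of a general two-band dispersion (Sec. SII).

As an illustration, take the momentum spread and magnetic force of Ref. [4], one hundred of its clouds, and twenty turns ($T\simeq27$ ms). Equation (6) then guarantees a resolution of $3.4\times10^{-5}k_L$ in the ideal model, corresponding to a gap of about $h\times0.35$ Hz. This figure assumes shot-noise-limited detection and neglects the trap, interactions and dephasing. It is an evaluation of the bound, not a measurement.

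In summary, the width of a Dirac point's Berry flux can be resolved in proportion to $1/T$ even with a broad cloud. The dependence on time, force, momentum spread and atom number in Eq. (6) is optimal. The best numerical constant at weak force remains open. Entangled atoms and methods that alter the lattice, such as pulsed diffraction [16], lie outside the limit proved here.

# Supporting material

Section SI derives the exact null, the signal and the two limits. Section SII treats preparation, detection of the sign, general dispersions and the numerical example.

## SI. Theoretical Framework

### A. Reciprocity in Bloch Bands

Let the lattice potential be $V_e+mV_o$, with $V_e$ even and $V_o$ odd under inversion. On cell-periodic functions define the antiunitary involution $(\mathcal Ku)(\mathbf r)=u(-\mathbf r)^*$. The Bloch Hamiltonian $(-i\nabla+\mathbf k)^2/2M+V_e+mV_o$ obeys

$$
\mathcal K H_m(\mathbf k)\mathcal K=H_{-m}(\mathbf k). \tag{S.1}
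$$

The same holds for Eq. (1), with $\mathcal K$ equal to $\sigma_x$ times complex conjugation.

A uniform force moves $\mathbf k$ along a path $C$. The propagator $U_m[C]$ is the limit of ordered products of factors $e^{-iH_m(\mathbf k)dt}$. Taking the adjoint reverses their order and the sign of $i$, and conjugating by $\mathcal K$ restores that sign. For the reversed path, therefore,

$$
U_m[C^{-1}]=\mathcal K\,U_{-m}[C]^\dagger\,\mathcal K . \tag{S.2}
$$

Let $A_\pm=\langle u|U_m[C^{\pm1}]|u\rangle$ for a closed path, where $u$ is the prepared and detected state. Each quasimomentum returns to itself, so for a momentum distribution $\nu$,

$$
P=\int\nu(\mathbf q)\,|D|^2\,d^2q,\qquad D=\tfrac12(A_+-A_-). \tag{S.3}
$$

At $m=0$, a nondegenerate band state can be chosen with $\mathcal Ku=u$. Equation (S.2) then gives $A_-=\langle U_0[C]^\dagger u|u\rangle=A_+$. Hence $P=0$ for every $\nu$.

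### B. Signal of the Circular Interferometer

#### i. Reduction to one turn

The term $\varepsilon$ gives both arms the same phase and can be dropped. Write the propagator for one forward turn as

$$
U=a-i\,\mathbf b\cdot\boldsymbol\sigma,\qquad a=\cos\phi,\quad \mathbf b=\hat{\mathbf b}\sin\phi,\quad 0\le\phi\le\pi .
$$

It depends on $\mathbf y=v\tau\mathbf q$ and $\mu=m\tau$. Subscripts $\pm$ on $a$, $\phi$ and $\hat{\mathbf b}$ denote values at $\pm\mu$, and we put $\phi_\pm=\bar\phi\pm\theta$.

By Eq. (S.2), the backward turn has half-trace $a_-$. For any normalized spinor, $\mathrm{Re}\langle u|U^n|u\rangle=\cos n\phi$. After $n$ turns we thus have exactly

$$
\mathrm{Re}\,D_n=\tfrac12(\cos n\phi_+-\cos n\phi_-)=-\sin n\bar\phi\,\sin n\theta . \tag{S.4}
$$

This applies whether $u$ is the band state of $H_0$ or of $H_m$.

#### ii. Bounds for one turn

At $\mathbf y=0$, passing to the rotating frame gives

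$$
U=-\exp\{-i[vR\tau\,\sigma_x+(\mu-\pi)\sigma_z]\}. \tag{S.5}
$$

Hence $a=-\cos\Gamma$, with $\Gamma^2=(vR\tau)^2+(\mu-\pi)^2$. Our parameters give $vR\tau=\sqrt5\pi/2$, so $\Gamma=3\pi/2$ at $\mu=0$. At that point

$$
a=0,\qquad \partial_\mu a=\tfrac23,\qquad \mathbf b=\tfrac13(\sqrt5,0,-2). \tag{S.6}
$$

Two facts extend these values to other $\mathbf y$ and $\mu$.

First, every derivative of $U$ along unit directions in $(\mathbf y,\mu)$ has norm at most one. Indeed, a derivative of order $j$ is an integral over the unit $j$-cube of time-ordered products of unitaries. Since $\phi$ is the distance from the identity on the unit sphere SU(2), this also gives $|\theta|\le|\mu|$.

Second, $a$ is even in $\mathbf y$. Conjugation by $\sigma_z$ reverses $\mathbf q$ and shifts the drive by half a period. Neither the conjugation nor the shift changes the trace over a full period.

With $w=y^2/2$ and $|\mu|\le0.1$, Taylor's theorem now yields

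$$
|a_\pm|\le w+0.1,\qquad \frac{a_+-a_-}{2\mu}\ge\frac23-w-\frac{\mu^2}{6}\ge c-w, \tag{S.7}
$$

where $c=0.665$.

#### iii. Average over the cloud

Let $n\ge10$ and $|m|T\le1$, so that $|\mu|\le0.1$ and $n|\theta|\le1$. Concavity of the sine gives

$$
\sin n|\theta|\ge\sin(n-1)|\theta|\ge0.9\,\frac{|\theta|}{|\mu|}\sin|m|T .
$$

We also have

$$
\sin^2n\bar\phi+\sin^2(n-1)\bar\phi=1-\cos\bar\phi\,\cos(2n-1)\bar\phi\ge1-|\cos\bar\phi| .
$$

Finally, $a_+-a_-=-2\sin\bar\phi\sin\theta$ implies

$$
(1-|\cos\bar\phi|)\,\theta^2\ge\frac{(a_+-a_-)^2}{4(1+|\cos\bar\phi|)} ,
$$

and $|\cos\bar\phi|\le\max|a_\pm|$. Combining these with Eqs. (S.4) and (S.7), for $w\le c$,

$$
\frac{|D_n|^2+|D_{n-1}|^2}{2}\ge0.405\,\frac{(c-w)^2}{1.1+w}\,\sin^2mT . \tag{S.8}
$$

For the Gaussian cloud, $w$ has density $\kappa e^{-\kappa w}$ with $\kappa=(v\tau\sigma)^{-2}$. Below the saturation of $p$, we have $\kappa=\kappa_0p$, where $\kappa_0=2\sqrt2/(\sqrt5\pi^2)\simeq0.12816$.

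The weight $(c-w)^2$ on $[0,c]$ has integral $c^3/3$ and mean $c/4$. Jensen's inequality for the convex function $e^{-\kappa w}/(1.1+w)$ gives

$$
\frac{P}{\sin^2mT}\ge0.405\,\kappa_0p\,\frac{c^3}{3}\,\frac{e^{-\kappa_0c/4}}{1.1+c/4}>0.00393\,p>\frac p{256}.
$$

The right side of Eq. (S.8) decreases with $w$, so its average increases with $\kappa$. The bound for $p=1$ therefore also holds for $\kappa>\kappa_0$. This proves Eq. (4).

Declare $m\ne0$ whenever an atom is counted. There are no false alarms, and the miss probability is at most $e^{-NP}$. For $|m|T=33/\sqrt{Np}\le1$, Eq. (4) gives $NP\ge(33\sin1)^2/256>3$. Since $e^{-3}<0.05$, the upper bound in Eq. (6) follows.

#### iv. Unrestricted force

Fix an integer $j\ge1$ and choose $vR\tau$ so that $\Gamma=\pi+\pi/2j$ at $\mu=0$. Use a single turn number $n$, an odd multiple of $j$, and let $n\to\infty$ at fixed $T$. Both $y$ and $\mu$ are then $O(1/n)$. Equation (S.5) and evenness in $\mathbf y$ give

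$$
\phi_\pm=\frac{\pi}{2j}\mp\frac{2j}{2j+1}\,\mu+O(n^{-2}).
$$

By Eq. (S.4) and Fatou's lemma, $\liminf P\ge\sin^2[2jmT/(2j+1)]$. This tends to $\sin^2mT$ as $j$ grows.

Conversely, a perturbation of norm $|m|$ rotates a state by an angle of at most $|m|T$. For $|m|T\le\pi/2$, an outcome that is impossible at $m=0$ therefore has probability at most $\sin^2mT$.

### C. Resolution Limit for Arbitrary Sequences

#### i. Allowed sequences

For internal states $s$, consider

$$
\mathcal H_m(t)=H_m(\mathbf k)-\sum_s\mathbf F_s(t)\cdot\mathbf r\,|s\rangle\langle s|+H_{\rm spin}(t),\qquad|\mathbf F_s|\le F .
$$

Here $\mathbf r=i\nabla_{\mathbf k}$, and $H_{\rm spin}$ acts only on $s$. The initial state and the measurement are independent of $m$, an assumption relaxed in part iii. Mixed states are purified, and $d=\|\psi_m(T)-\psi_0(T)\|$.

Let $\nu_s(\mathbf k,t)$ be the momentum density in state $s$ for $m=0$. We require only

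$$
\sum_s\sup_{\mathbf k}\nu_s(\mathbf k,t)\le\rho\quad\text{for all }t. \tag{S.9}
$$

In an interferometer that splits the cloud, translates or swaps the arms, and recombines them at detection, $\rho$ is the initial peak density.

The squared overlap of the final states is at least $1-d^2$. For $N$ independent atoms, the trace distance is thus at most $\sqrt N d$. The summed error of any test is at least one minus the trace distance [17], so resolving $m$ requires

$$
\sqrt N\,d\ge0.95 . \tag{S.10}
$$

#### ii. Derivation of the limit

The idea is to write $\sigma_z$ as a time derivative plus a remainder confined near the Dirac point. Such regularized commutator equations underlie the gapless adiabatic theorem of Avron and Elgart [18].

Let $\sigma_r$ and $\sigma_t$ be the radial and tangential Pauli matrices at $\mathbf k$. Choose $\lambda$ with $F\le\sqrt2v\lambda^2$, put $\zeta=k^2/\lambda^2$, and define the smooth bounded operator

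$$
X=f(k)\,\sigma_t,\qquad f=\frac{1-e^{-\zeta}}{2vk}.
$$

In the internal state $s$, with radial and tangential force components $F_r$ and $F_t$,

$$
Y\equiv\sigma_z+i[\mathcal H_0,X]=e^{-\zeta}\sigma_z+F_rf'\sigma_t-F_t\frac fk\sigma_r . \tag{S.11}
$$

Its square is a scalar function, which we call $|Y|^2$. With $g=(1-e^{-\zeta})/\zeta$,

$$
f/k=\frac{g}{2v\lambda^2},\qquad f'=\frac{2e^{-\zeta}-g}{2v\lambda^2}.
$$

Averaging over the direction of $\mathbf k$ gives

$$
\int|Y|^2d^2k\le\pi\lambda^2\int_0^\infty\Big[e^{-2\zeta}+\frac{(2e^{-\zeta}-g)^2+g^2}{4}\Big]d\zeta=\pi\lambda^2 , \tag{S.12}
$$

where we used $\int e^{-\zeta}g\,d\zeta=\ln2$ and $\int g^2d\zeta=2\ln2$. By Eq. (S.9), $\|Y\psi_0(t)\|^2\le\pi\rho\lambda^2$. Since $e^{-\zeta}\le g\le2/(1+\zeta)$, we also have the pointwise bound

$$
|Y|\le\sqrt{3/2}\;g\le\frac{\sqrt6\,\lambda^2}{\lambda^2+k^2}. \tag{S.13}
$$

Next, $f\le\min(\lambda^{-1},k^{-1})/2v$. Among normalized densities bounded by $\rho$, a centered uniform disk maximizes the average of a decreasing radial function. For $\pi\rho\lambda^2\le1$ this gives

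$$
\|X\psi_0(t)\|^2\le\xi^2\equiv\frac{\pi\rho}{4v^2}\ln\frac{e}{\pi\rho\lambda^2}. \tag{S.14}
$$

Let $\mathcal U_m$ be the propagator of $\mathcal H_m$. Direct differentiation yields

$$
\frac{d}{dt}\big[\mathcal U_m(T,t)(1+imX)\psi_0(t)\big]=\mathcal U_m(T,t)\,(imY-m^2\sigma_zX)\,\psi_0(t). \tag{S.15}
$$

Integrating over $t$ and taking norms,

$$
d\le|m|\big[T\sqrt{\pi\rho\lambda^2}+(2+|m|T)\,\xi\big]. \tag{S.16}
$$

For $p<1$, choose $\lambda^2=F/(\sqrt2v)$. Then $\pi\rho\lambda^2=p$ and $3/(2v\lambda)<0.4\tau$, which proves Eq. (5). For $p=1$, Eq. (5) follows from $d\le|m|T$.

Under the conditions of Eq. (6), we obtain $d\le1.04|m|T\sqrt p$ for $|m|T\le1$. Equation (S.10) then gives the lower bound in Eq. (6). Masses with $|m|T>1$ satisfy that bound automatically.

#### iii. Equilibrium band states

The eigenbases of $H_0$ and $H_m$ differ by a rotation $V(\mathbf k)$ through the angle $\arctan(m/vk)$. Thus $\|V-1\|\le\min(1,|m|/2vk)$. The disk argument gives

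$$
\|(V-1)\psi_0\|^2\le\eta\ln(e/\eta),\qquad\eta=\frac{\pi\rho m^2}{4v^2}\le1 . \tag{S.17}
$$

Preparing and detecting in the true bands therefore adds at most $2\sqrt{\eta\ln(e/\eta)}$ to $d$. This term does not grow with $T$.

For tomography of the equilibrium band, where the information is carried by the prepared states, Eq. (S.17) bounds $d^2$ itself. Equation (S.10) then requires $|m|/v\gtrsim\sigma/\sqrt{N\ln N}$.

### D. Interferometers with Straight Arms

Let $z=v\sigma T\ge1$, and let $\langle\cdot\rangle$ denote the average over the Gaussian cloud. The quantity $d^2$ is at most a weighted mean over the arms of $\langle\|U_m-U_0\|^2\rangle$. By telescoping the product of propagators, it suffices to bound one segment and multiply its root-mean-square contribution by $L$.

For a segment with force $F_1$, choose

$$
\lambda^2=\max\{F_1/(\sqrt2v),\ (vT)^{-2}\}.
$$

Apply Eq. (S.15) along each atom's path and use Minkowski's inequality:

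$$
\langle\|U_m-U_0\|^2\rangle^{1/2}\le|m|\big[\langle\Lambda^2\rangle^{1/2}+(2+|m|T)\,\xi_0\big],\qquad\Lambda=\int|Y|\,dt .
$$

Because $f$ decreases with $\lambda$, we may take $\xi_0$ from Eq. (S.14) at $\lambda=1/vT$:

$$
\xi_0^2=\frac{\ln(2ez^2)}{8v^2\sigma^2}\le\frac{\sqrt z}{2v^2\sigma^2}.
$$

If $\lambda=1/vT$, Eq. (S.12) gives $\langle\Lambda^2\rangle\le1/(2v^2\sigma^2)$.

Otherwise $F_1=\sqrt2v\lambda^2$. Let $k_\perp$ be the atom's conserved momentum component perpendicular to the force. Integrating Eq. (S.13) along the force direction gives

$$
\Lambda\le\frac{\sqrt3\,\pi}{v\sqrt{\lambda^2+k_\perp^2}},\qquad\int\Lambda\,dq_\parallel\le\frac{\sqrt6\,\pi\lambda^2T}{\sqrt{\lambda^2+k_\perp^2}} .
$$

The density of $k_\perp$ is at most $1/(\sqrt{2\pi}\sigma)$, and the full density is at most $\rho$. Squaring the first inequality, or multiplying the two, yields respectively

$$
\langle\Lambda^2\rangle\le\frac{3\pi^3}{\sqrt{2\pi}\,v^2\sigma\lambda},\qquad\langle\Lambda^2\rangle\le\frac{3\sqrt2\,\pi^3\rho T\lambda}{v}.
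$$

Their geometric mean is independent of the force and is below $28\sqrt z/(v\sigma)^2$. In both cases, therefore,

$$
d\le\frac{L|m|}{v\sigma}\Big[7z^{1/4}+|m|T\sqrt{\tfrac18\ln(2ez^2)}\Big]. \tag{S.18}
$$

For $|m|T\le1$ this proves Eq. (7). For larger $|m|T$, the second term permits at best $\delta m\propto T^{-1/2}N^{-1/4}$ up to a logarithm, which also falls short of Eq. (6).

## SII. Implementation

#### i. Preparation without adiabaticity

Start from a state $u=\mathcal Ku$ that is independent of $m$. Let both arms reach the circle along an arbitrary common path of duration $t_0$ and retrace it afterwards. The complete paths are mutual reverses, so the null remains exact.

Let $\chi$ be the spinor on arrival for $m=0$. Setting $m=0$ on the two connecting paths changes each amplitude by at most $2|m|t_0$. Up to this error, Eq. (S.2) gives $A_\pm=\langle\mathcal K\chi|U(\pm\mu)^n|\chi\rangle$.

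For $y\le1/4$ and $|\mu|\le0.1$, Eq. (S.7) gives $\sin\phi\ge0.99$ and hence $|\partial_\mu\hat{\mathbf b}|\le1.02$. It follows that

$$
D_n=-\sin n\theta\,(\alpha\sin n\bar\phi+i\beta\cos n\bar\phi)+E,\qquad|E|\le|m|(2t_0+1.02\tau).
$$

Here $\alpha=2\chi_1\chi_2$ and $\beta=(\hat b_x+i\hat b_y)\chi_1^2+(\hat b_x-i\hat b_y)\chi_2^2$, with $\hat{\mathbf b}$ taken at $\mu=0$.

Write $\Pi=|\chi_1|^2-|\chi_2|^2$ and $\hat b_\parallel=(\hat b_x^2+\hat b_y^2)^{1/2}$. Then $|\alpha|^2=1-\Pi^2$ and $|\beta|\ge\hat b_\parallel|\Pi|$. For every $\chi$, therefore,

$$
|\alpha|^2+|\beta|^2\ge\hat b_\parallel^2\ge(\sqrt5/3-1/4)^2 .
$$

The squared moduli of the bracket in $D_n$ for $n$ and $n-1$ turns sum to at least $(1-|\cos\bar\phi|)(|\alpha|^2+|\beta|^2)$. Equation (S.7) gives $|\theta|\ge0.63|\mu|$, and the window $y\le1/4$ contains a fraction $1-e^{-\kappa/32}\ge p/251$ of the atoms.

Thus, for $|m|T\le1$, $P$ is at least a numerical constant times $pm^2T^2$ once $T$ exceeds a fixed multiple of $t_0+\tau$.

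#### ii. Detection of the sign

Start in the lower band of $H_0$, with Bloch vector $\mathbf e=-(R\hat{\mathbf x}+\mathbf q)/|R\hat{\mathbf x}+\mathbf q|$. Shift the phase of the last pulse by $\pi/2$. With $\beta_\pm=\hat{\mathbf b}_\pm\cdot\mathbf e$, the population difference between the two lower-band ports is

$$
S=\mathrm{Im}(A_-^*A_+)=-\frac{\beta_++\beta_-}{2}\sin2n\theta-\frac{\beta_+-\beta_-}{2}\sin2n\bar\phi .
$$

Take $y\le1/4$, $n\ge10$ and $|m|T\le1/2$. The vector $\mathbf b$ of Eq. (S.6) satisfies $\mathbf b\cdot\mathbf e\le-0.74$, and $\mathbf b$ changes by at most $0.27$ over this range. Hence $\beta_\pm\le-0.47$. We also have $|\beta_+-\beta_-|\le2.04|\mu|$ and $-1\le\theta/\mu\le-0.63$. Therefore

$$
-\frac{S}{mT}\ge0.47\times1.26\,\sin1-\frac{1.02}{n}>\frac13 .
$$

Each atom in the window contributes an outcome $0$ or $\pm1$, with variance at most one. The sign of $m$ is thus resolved at $|m|$ of order $1/(T\sqrt{Np})$. The window does not shrink with $T$ or $N$. A constant loss of fringe contrast changes only the prefactor, so this readout is preferable when the dark port has background counts.

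#### iii. General two-band dispersion

Replace $v\mathbf k$ in Eq. (1) by a smooth in-plane field $\mathbf h(\mathbf k)$ with finitely many zeros per Brillouin zone, each with an invertible Jacobian. Balanced and imbalanced tight-binding honeycomb lattices are examples, as long as their Dirac points have not merged.

For the limit, set $v=\sup\|\nabla\mathbf h\|$ and replace $\mathbf k$ by $\mathbf h/v$ in $X$. Equation (S.13) holds with the same replacement. Since $|\mathbf h|$ is at least a constant times the distance to the nearest zero, Eqs. (S.12), (S.14) and (S.16) hold over the Brillouin zone up to lattice-dependent constants.

For the interferometer, choose a zero $\mathbf K$ with Jacobian $J$, and now let $v$ be the smallest singular value of $J$. Drive the cloud center along the ellipse $\mathbf K+J^{-1}vR(\cos\omega t,\pm\sin\omega t)$, which requires a force of at most $F$. Put $\mathbf y=\tau J\mathbf q$.

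For $y\le1$, the nonlinear part of $\mathbf h$ changes $a$ and $\partial_\mu a$ by $O(\tau R^2)=O(\sqrt F)$. Equation (S.4) remains exact and involves only one-turn quantities, so this error does not accumulate. For small $F$, Eq. (S.8) holds on $y\le1$ with a smaller constant, uniformly in $n$. This region has area proportional to $F$, and the scaling of Eq. (6) follows.

#### iv. Parameters of the example

From Ref. [4] we take $^{87}$Rb, a recoil energy of $h\times4$ kHz ($k_L\simeq8.3\ \mu\mathrm m^{-1}$), $\sigma=0.15k_L$, an acceleration of $2.9\ \mathrm{m/s^2}$ and $4\times10^4$ atoms per cloud. We use the shallow-lattice velocity $v=\hbar k_L/2M\simeq3.0$ mm/s.

These values give $p\simeq0.30$, $\tau\simeq1.35$ ms and $R\simeq0.10k_L$. For $n=20$ and $N=4\times10^6$, the upper bound in Eq. (6) is $1.1\ \mathrm s^{-1}$, which yields the width and gap quoted in the main text.
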